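# A short proof of breakdown of smoothness for the Muskat problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castro, Córdoba, Fefferman and Gancedo proved that a Muskat interface can start as an analytic graph in the stable regime, turn over, and later be $C^3$ but not $C^4$. We give a self-contained proof by one application of the contraction principle in a weighted supremum norm. The same proof gives a final interface that is $C^k$ but not $C^{k+1}$, for any $k\ge1$. In particular, the curvature can blow up.

## 1. Introduction

The periodic Muskat equation for two fluids of equal viscosity is $\partial_tz=N(z)$, where

$$
N(z)(x)=\frac1{2\pi}\int_{-\pi}^{\pi}K\big(z(x)-z(\omega)\big)\big(z'(x)-z'(\omega)\big)\,d\omega,
\qquad K(p)=\frac{\sin p_1}{\cosh p_2-\cos p_1}. \tag{1}
$$

The interface is the curve $z=(z_1,z_2)$, and $z(x)-(x,0)$ is $2\pi$-periodic. The denser fluid lies below, and time is scaled so that the density jump is $1$.

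**Theorem.** *Let $k\ge1$ be an integer. There are times $t_0<t_1<t_2$ and a solution $z$ of the Muskat equation on $[t_0,t_2]$ such that:*

- **A.** *At time $t_0$ the interface is a graph, with $\partial_xz_1>0$.*
- **B.** *For $t\in[t_1,t_2]$ the interface is not a graph.*
- **C.** *For $t\in[t_0,t_2)$ the interface is real analytic.*
- **D.** *At time $t_2$ the interface is $C^k$, and it is analytic except at one point per period. Near that point it has no regular $C^{k+1}$ parametrization.*

*The solution is continuous in time with values in $C^k$. On all of $[t_0,t_2]$ it satisfies the equation pointwise and obeys a uniform chord-arc condition.*

### Previous results

Castro, Córdoba, Fefferman, Gancedo and López-Fernández [2] proved that a graph can turn over. The case $k=3$ of the Theorem is the main theorem of Castro, Córdoba, Fefferman and Gancedo [1]. Their proof, of about a hundred journal pages, is the only one I know. It perturbs the turning solution of [2]. It then uses $H^4$ energy estimates on moving complex contours, commutator and Gårding inequalities, time-dependent conformal maps, a Galerkin scheme and a limit of regularized domains.

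Later, Shi [7, 8] proved that sufficiently smooth solutions on an open time interval are analytic away from their vertical tangents, and studied analyticity near those tangents. Singularities are also known in other settings. Siegel, Caflisch and Howison [9] construct them for nearly flat interfaces that are unstable from the start. Zlatoš [11] obtains them in the stable regime on a half-plane, for interfaces touching the bottom.

### What is new

The proof below uses none of the machinery just listed, and it quotes no result about the Muskat equation, not even the turning theorem. It consists of one pointwise estimate for $N$, Cauchy's formula, and the contraction principle. All $k\ge1$ are treated at once. As far as I know, the cases $k=1,2$ are new. For $k=1$, a stable analytic graph evolves into a curve of unbounded curvature.

### The idea

Take a curve $z^*$ with one vertical tangent, at $x=0$, which is about to turn over. We look for a solution

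$$z=z^*+tN(z^*)+f,\qquad -\tau/4\le t\le\tau,$$

where $f$ has size $\varepsilon=\tau^{5/4}$ and has a prescribed singularity at time $\tau$. To leading order $f_t=\kappa t\Lambda f$, with $\kappa>0$ and $\Lambda=|\partial_x|$. This model is solved exactly by translating the positive and negative frequencies in the imaginary direction.

The remaining first-order terms have coefficients $O(|x|+\varepsilon)$. We work in a complex domain that has a wedge-shaped pinch at time $\tau$. Relative to the model flow, its boundary moves with speed comparable to $\tau+|x|/\tau$. This is much larger than those coefficients, so integration in time recovers the lost derivative with a small constant.

Solving backward from a pinched domain, and using oddness to cancel the drift at the pinch, are ideas of [1]. Lemma 1 follows a construction in [2]. Frequency splitting and time reversal were used for vortex sheets in [3, 4] and for the Muskat problem in [9]. The weighted norm is in the style of the proofs of the Cauchy–Kovalevskaya theorem by Nagumo [6] and Walter [10]. Deducing contraction from holomorphy is an elementary case of the idea of Earle and Hamilton [5].

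**Conventions.** Periodic means $2\pi$-periodic. We write $\zeta=x+iy$ and $\langle x\rangle=\operatorname{dist}(x,2\pi\mathbb Z)$. Primes denote derivatives in the curve parameter. The constants $c,C>0$, and those implied by $O(\cdot)$, depend only on $k$ and $z^*$. In particular, they do not depend on $\tau$.

## 2. The kernel and a turning curve

Put $q_\pm=p_1\pm ip_2$ and $\varphi(w)=w\cot w$. Since $K(p)=\frac12\sum_\pm\cot(q_\pm/2)$, the function

$$Q(s,p):=sK(sp)=\sum_\pm\frac{\varphi(sq_\pm/2)}{q_\pm}$$

is holomorphic on the open set $U=\{(s,p)\in\mathbb C\times\mathbb C^2:\ q_\pm\ne0,\ |\operatorname{Re}(sq_\pm)|<2\pi\}$. From now on we write

$$s=\zeta-\omega,\qquad \Delta u=\frac{u(\zeta)-u(\omega)}{\zeta-\omega},$$

with $\Delta u=u'(\zeta)$ if $s=0$. Then $K(z(\zeta)-z(\omega))=Q(s,\Delta z)/s$, and the integrand in (1) is

$$F_z=Q(s,\Delta z)\,\Delta z'.$$

It is periodic in each of $\zeta$ and $\omega$. Unless stated otherwise, $\omega$ ranges over the real interval $[x-\pi,x+\pi]$. We also define the Rayleigh–Taylor coefficient

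$$\sigma_z(\zeta)=\tfrac12Q(0,z'(\zeta))=\frac{z_1'}{(z_1')^2+(z_2')^2}.$$

Let $z^*=(x-\sin x,\ \phi(x))$, where $\phi$ is a real odd trigonometric polynomial with $\phi'(0)>0$. The function $z_1^*$ is strictly increasing and $(z^*)'$ never vanishes on $\mathbb R$. Hence $(s,\Delta z^*)\in U$ for real $\zeta,\omega$ with $|s|\le\pi$. By periodicity and compactness, there is $r\in(0,1)$ such that $U$ contains the compact set

$$E=\big\{(s,\Delta z^*+p):\ |\operatorname{Im}\zeta|,\ |\operatorname{Im}\omega|,\ |p|\le r,\ \ |\operatorname{Re}s|\le\pi\big\}.$$

Thus $Q$ and each of its derivatives are bounded and Lipschitz on $E$.

Suppose that $z-z^*$ is periodic and holomorphic in a domain $\Omega$ with $\mathbb R\subset\Omega\subset\{|y|<r\}$, and that $|\Delta z-\Delta z^*|\le r$ for $\zeta\in\Omega$. Then $F_z$ is holomorphic near $\Omega\times\mathbb R$, so (1) defines $N(z)$ as a periodic holomorphic function in $\Omega$. If $z$ is odd, then so is $N(z)$, because $K$ is odd.

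In particular $v=N(z^*)$ is odd. After decreasing $r$, it is holomorphic near the closed strip $|y|\le r$.

**Lemma 1.** *One can choose $\phi$ so that $v_1'(0)<0$.*

*Proof.* Differentiate (1) at $x=0$, where $z^*$, $(z_1^*)'$ and $(z_1^*)''$ vanish. This gives

$$v_1'(0)=\frac{\phi'(0)}{\pi}I(\phi),\qquad 
I(\phi)=\int_0^\pi\frac{(1-\cos\omega)\,\sin z_1^*(\omega)\,\sinh\phi(\omega)}{\big(\cosh\phi(\omega)-\cos z_1^*(\omega)\big)^2}\,d\omega .$$

The integrand has the sign of $\phi$. Choose smooth odd periodic functions $\phi_1,\phi_2$ as follows. We require $\phi_1'(0)>0$, $\phi_1>0$ on $(0,1)$, and $\phi_1=0$ on $[1,\pi]$. On $[0,\pi]$, the function $\phi_2$ is a nonzero nonnegative bump supported in $(1,\pi)$.

Let $\phi=L\phi_1-\phi_2$ with $L\ge1$. The integral over $[1,\pi]$ is negative and independent of $L$. On $(0,1)$ the integrand tends to $0$ pointwise as $L\to\infty$. It is also uniformly bounded: near $0$ it is $O(\omega^5\phi^{-3})=O(\omega^2)$, and away from $0$ the quantity $\cos z_1^*$ stays away from $1$. So $I(\phi)<0$ for some large $L$.

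The Fourier partial sums of this $\phi$ converge to it in $C^1$. By the same bounds, their values of $I$ converge to $I(\phi)$. A sufficiently high partial sum has the required properties. ∎

Fix such a $z^*$, and set

$$Z=z^*+tv,\qquad \kappa=-v_1'(0)/\phi'(0)^2>0 .$$

For small $|t|$, $|x|\le\pi$ and $|y|\le r$, we have

$$
\sigma_Z(\zeta)=-\kappa t+O(|\zeta|+t^2),\qquad
K\big(Z(\zeta)-Z(\omega)\big)=\sigma_Z(\zeta)\cot\frac s2+\ell_t(\omega)+O(|\zeta|), \tag{2}
$$

where $\ell_t$ is periodic, uniformly bounded and of mean zero.

The first formula is Taylor's theorem. For the second, write

$$K\big(Z(\zeta)-Z(\omega)\big)-\sigma_Z(\zeta)\cot\frac s2=\frac{Q(s,\Delta Z)-Q(0,Z'(\zeta))\,\varphi(s/2)}{s}.$$

The numerator vanishes at $s=0$, so this function is holomorphic in $(\zeta,\omega,t)$. Let $\ell_t(\omega)$ be its value at $\zeta=0$. It is odd in $\omega$ because $Z$ is odd, so it has mean zero.

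## 3. The fixed point problem

### The domains

Let $\tau>0$ be small, and put $\varepsilon=\tau^{5/4}$, $\mu=r/10$ and $J=[-\tau/4,\tau)$. Define

$$h(x,t)=\frac\kappa4(\tau-t)(\tau+2t)+\mu\Big(1+\frac t\tau\Big)\langle x\rangle .$$

For $t\in J$, the function $h(\cdot,t)$ is positive, even and $1$-Lipschitz, and

$$\tfrac34\mu\langle x\rangle\le h\le\kappa\tau^2+2\mu\langle x\rangle<r. \tag{3}$$

Set

$$d=h(x,t)-y,\qquad \delta=h(x,t)-|y|,\qquad \Pi_t=\{\zeta:d>0\},\qquad \Omega_t=\{\zeta:\delta>0\}.$$

The function $\delta$ is $2$-Lipschitz in $\zeta$. The characteristic of $\partial_t-i\kappa t\,\partial_\zeta$ through $(\zeta,t)$ is

$$\zeta_\eta=\zeta+\frac{i\kappa}2(t^2-\eta^2),\qquad t\le\eta\le\tau .$$

Differentiating in $\eta$ gives

$$d(\zeta_\eta,\eta)=d(\zeta,t)+m\,(\eta-t),\qquad m=\frac{\kappa\tau}4+\frac{\mu\langle x\rangle}{\tau}. \tag{4}$$

In particular, $\zeta\in\Pi_t$ implies $\zeta_\eta\in\Pi_\eta$.

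### The space

Let $X$ consist of the continuous $\mathbb C^2$-valued functions $g(\zeta,t)$, defined for $t\in J$ and $\zeta\in\Pi_t$, which are holomorphic and periodic in $\zeta$, tend to $0$ uniformly in $x$ as $y\to-\infty$, and satisfy

$$\|g\|:=\sup d^{3/4}|g^{(k+1)}|<\infty .$$

For $y<0$, such a function is a power series in $e^{-i\zeta}$ without constant term. Schwarz's lemma gives $|g^{(k+1)}|\le\|g\|e^{y+1}$ for $y\le-1$. Integrating upward from $y=-\infty$, and using that $d^{-3/4}$ is integrable at $d=0$, we get

$$|g^{(j)}|\le C\|g\|e^{y}\quad\text{in }\Pi_t,\qquad 0\le j\le k. \tag{5}$$

It follows that $X$ is a complex Banach space.

For $\|g\|\le2\varepsilon$, define in $\Omega_t$ the odd functions

$$f(\zeta)=g(\zeta)-g(-\zeta),\qquad \Lambda f(\zeta)=ig'(\zeta)-ig'(-\zeta),\qquad z=Z+f.$$

On the real axis this is the usual operator $\Lambda$, with symbol $|n|$. Its standard integral formula, continued analytically to $\Omega_t$, gives

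$$\frac1{2\pi}\int\cot\frac s2\,\big(f^{(k+1)}(\zeta)-f^{(k+1)}(\omega)\big)\,d\omega=-(\Lambda f)^{(k)}(\zeta). \tag{6}$$

Since $d(\pm\zeta)\ge\delta(\zeta)$, we have in $\Omega_t$

$$|f^{(j)}|\le C\varepsilon\quad(j\le k),\qquad |f^{(k+1)}|+|(\Lambda f)^{(k)}|\le C\varepsilon\delta^{-3/4}. \tag{7}$$

For $\zeta\in\Omega_t$, let $\gamma$ be the path that runs from $\omega$ to $x$ along the real axis and then vertically to $\zeta$. It lies in $\Omega_t$ and has length at most $2|s|$. Integrating along it gives

$$\Delta f^{(j)}=O(\varepsilon)\qquad(0\le j<k). \tag{8}$$

Hence $\Delta z=\Delta z^*+O(\tau)$. For small $\tau$ we therefore have $(s,\Delta z)\in E$, and $N(z)$ is holomorphic in $\Omega_t$.

### The equation

Define the odd holomorphic function

$$R=N(z)-v-\kappa t\Lambda f .$$

The Muskat equation is equivalent to $f_t=\kappa t\Lambda f+R$. Let $S=\sum_{n<0}\widehat R(n)e^{in\zeta}$ be the negative-frequency part of $R$. It is holomorphic near $\{y\le0\}$. Since $R$ is odd,

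$$S(\zeta)=R(\zeta)+S(-\zeta) \tag{9}$$

near the real axis, and this identity continues $S$ holomorphically to $\Pi_t$.

By (9), it suffices to solve $g_t-i\kappa t\,g'=S$. Given a final value $G$ at time $\tau$, we integrate along characteristics and obtain

$$g=g_0+Tg,\qquad g_0(\zeta,t)=G(\zeta_\tau),\qquad Tg(\zeta,t)=-\int_t^\tau S(\zeta_\eta,\eta)\,d\eta . \tag{10}$$

## 4. The estimates

Throughout this section $\|g\|\le2\varepsilon$ and $t\in J$.

**Lemma 2.** *In $\Omega_t$,*

$$|R^{(k)}|\le C\tau+C\varepsilon\big(\langle x\rangle+\varepsilon\big)\delta^{-3/4}.$$

*Proof.* Fix $\zeta\in\Omega_t$ with $|x|\le\pi$, and put $\theta=(|s|+\delta(\zeta))^{-3/4}$. We will use repeatedly that

$$c\le\theta\le\delta(\zeta)^{-3/4},\qquad \int\theta\,d\omega\le C .$$

*Step 1: difference quotients.* We claim that the arclength integral of $\delta^{-3/4}$ over $\gamma$ is $O(|s|\theta)$.

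If $|s|\le\delta(\zeta)/4$, this holds because $\delta\ge\delta(\zeta)/2$ on $\gamma$. Otherwise $|s|\theta\ge c|s|^{1/4}$. The vertical part of $\gamma$ contributes at most $4|y|^{1/4}$. By (3), the horizontal part contributes at most $C|x-\omega|^{1/4}$. This proves the claim.

By (7), each of $f',\dots,f^{(k)}$ therefore has oscillation $O(\varepsilon|s|\theta)$ on $\gamma$. Hence

$$\Delta f^{(k)}=O(\varepsilon\theta),\qquad \Delta f=f'(\zeta)+O(\varepsilon|s|\theta). \tag{11}$$

*Step 2: lower-order terms.* Let $D=\partial_\zeta+\partial_\omega$. By periodicity, $N(z)^{(k)}=\frac1{2\pi}\int D^kF_z\,d\omega$. Moreover $Ds=0$ and $D\Delta u=\Delta u'$ for any $u$.

So $D^kF_z$ equals $Q(s,\Delta z)\Delta z^{(k+1)}$ plus finitely many other terms. Each of these is a derivative of $Q$ at $(s,\Delta z)$ times a product of components of $\Delta z^{(j_1)},\dots,\Delta z^{(j_n)}$, where $1\le j_i\le k$ and $\sum j_i=k+1$. At most two of the $j_i$ equal $k$.

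Compare this, factor by factor, with the same expansion for $z^*$. The quantities $\Delta (z^*)^{(j)}$ are bounded, and

$$\Delta z^{(j)}=\Delta(z^*)^{(j)}+O(\tau)+\Delta f^{(j)}\qquad(0\le j\le k+1).$$

By (8) and (11),

$$D^kF_z-D^kF_{z^*}=Q(s,\Delta z)\,\Delta f^{(k+1)}+O(\tau+\varepsilon\theta+\varepsilon^2\theta^2).$$

Write $u=f^{(k+1)}$ and integrate in $\omega$:

$$
N(z)^{(k)}-v^{(k)}=\frac1{2\pi}\int K\big(z(\zeta)-z(\omega)\big)\big(u(\zeta)-u(\omega)\big)\,d\omega+O\big(\tau+\varepsilon^2\delta^{-3/4}\big). \tag{12}
$$

*Step 3: the main term.* We have

$$Q(s,\Delta z)-Q(s,\Delta Z)=\int_0^1\nabla_pQ(s,\Delta Z+\lambda\Delta f)\cdot\Delta f\,d\lambda .$$

Replacing $(s,\Delta Z,\Delta f)$ by $(0,Z'(\zeta),f'(\zeta))$ turns the right side into $2(\sigma_z-\sigma_Z)$, which is $O(\varepsilon)$. By (11), this replacement changes $\nabla_pQ$ by $O(|s|\theta)$. It changes the factor $\Delta f=O(\varepsilon)$ by $O(\varepsilon|s|\theta)$. Therefore

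$$Q(s,\Delta z)-Q(s,\Delta Z)=2(\sigma_z-\sigma_Z)+O(\varepsilon|s|\theta).$$

Divide by $s$, and use (2) and $2/s=\cot(s/2)+O(1)$. This gives

$$K\big(z(\zeta)-z(\omega)\big)=\sigma_z(\zeta)\cot\frac s2+b,\qquad b=\ell_t(\omega)+O(|\zeta|+\varepsilon\theta).$$

By (3), $|\zeta|\le C(\langle x\rangle+\varepsilon)$. Since $\ell_t$ has mean zero and $t^2\le\varepsilon$, we get

$$|\sigma_z+\kappa t|+\Big|\int b\,d\omega\Big|\le C\big(\langle x\rangle+\varepsilon\big),\qquad \sup_\omega|b|\le C\big(1+\varepsilon\delta^{-3/4}\big).$$

By (6) and (12),

$$R^{(k)}=-(\sigma_z+\kappa t)(\Lambda f)^{(k)}+\frac{u(\zeta)}{2\pi}\int b\,d\omega-\frac1{2\pi}\int b\,u(\omega)\,d\omega+O\big(\tau+\varepsilon^2\delta^{-3/4}\big).$$

The first two terms have the required bound by (7). So does the third, because (3) and (7) give $\int|u(\omega)|\,d\omega\le C\varepsilon\int\langle\omega\rangle^{-3/4}d\omega\le C\varepsilon$. ∎

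**Lemma 3.** *In $\Pi_t$,*

$$|S^{(k+1)}|\le C\tau\,d^{-1}+C\varepsilon\big(\langle x\rangle+\varepsilon\big)d^{-7/4}.$$

*Proof.* For $y<0$, summing a geometric series gives

$$S^{(k)}(\zeta)=\frac1{2\pi}\int\frac{R^{(k)}(\omega)}{e^{i(\zeta-\omega)}-1}\,d\omega .$$

Move the contour up to $\Gamma=\{\xi+\frac i2h(\xi,t):|\xi-x|\le\pi\}$ and differentiate. For $y\le0$ we obtain

$$S^{(k+1)}(\zeta)=\frac{i}{8\pi}\int_\Gamma\frac{R^{(k)}(\omega)}{\sin^2\frac{\zeta-\omega}2}\,d\omega .$$

On $\Gamma$ we have $\delta\ge c\langle\xi\rangle$, so Lemma 2 gives $|R^{(k)}|\le C(\tau+\varepsilon^2\langle\xi\rangle^{-3/4})$. Also

$$d=h(x,t)+|y|\le h(\xi,t)+|y|+|x-\xi|\le3|\zeta-\omega|,$$

so $|\sin\frac{\zeta-\omega}2|\ge c(|x-\xi|+d)$. Hence

$$|S^{(k+1)}(\zeta)|\le C\int_{x-\pi}^{x+\pi}\frac{\tau+\varepsilon^2\langle\xi\rangle^{-3/4}}{(|x-\xi|+d)^2}\,d\xi\le C\tau d^{-1}+C\varepsilon^2d^{-7/4}.$$

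For the last term, split the integral into the parts $\langle\xi\rangle<d$ and $\langle\xi\rangle\ge d$.

Now let $y>0$, so that $d=\delta(\zeta)<1$. On the disc of radius $d/4$ about $\zeta$ we have $\delta\ge d/2$. Lemma 2 and Cauchy's estimate give

$$|R^{(k+1)}(\zeta)|\le Cd^{-1}\Big(\tau+\varepsilon\big(\langle x\rangle+d+\varepsilon\big)d^{-3/4}\Big).$$

This has the required form because $\varepsilon d^{1/4}\le\tau$. We conclude by (9), applying the first case at $-\zeta$ and using $d(-\zeta)\ge d(\zeta)$. ∎

**Lemma 4.** *If $\|g\|\le2\varepsilon$, then $Tg\in X$ and $\|Tg\|\le C\tau^{1/4}\varepsilon$. If $\|g\|,\|\tilde g\|\le\varepsilon$, then*

$$\|Tg-T\tilde g\|\le C\tau^{1/4}\|g-\tilde g\|.$$

*Proof.* The function $S$ is jointly continuous, and $d(\zeta_\eta,\eta)\ge d(\zeta,t)$. Integrate Lemma 3 upward as in the proof of (5). This shows that $S(\zeta_\eta,\eta)$ is locally bounded in $(\zeta,t)$ and is $O(e^y)$ as $y\to-\infty$, uniformly in $\eta$ and $g$. So $Tg$ is continuous, is holomorphic and periodic in $\zeta$, and decays as $y\to-\infty$. It may be differentiated in $\zeta$ under the integral.

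Write $d=d(\zeta,t)$. By (4) and $m\ge\kappa\tau/4$,

$$\int_t^\tau d(\zeta_\eta,\eta)^{-7/4}\,d\eta\le\frac4{3m}\,d^{-3/4},$$

$$\int_t^\tau d(\zeta_\eta,\eta)^{-1}\,d\eta\le d^{-3/4}\int_0^{2\tau}(m\eta)^{-1/4}\,d\eta\le C\tau^{1/2}d^{-3/4}.$$

Since $\langle x\rangle/m\le C\tau$ and $1/m\le C/\tau$, Lemma 3 yields

$$\|Tg\|\le C\Big(\tau^{3/2}+\varepsilon\tau+\frac{\varepsilon^2}\tau\Big)\le C\tau^{1/4}\varepsilon .$$

For the second claim, assume $g\neq\tilde g$ and put $g^\lambda=g+\lambda(\tilde g-g)$ for complex $\lambda$. Then $\|g^\lambda\|<2\varepsilon$ whenever $\operatorname{dist}(\lambda,[0,1])<\varepsilon/\|g-\tilde g\|$.

The map $T$ is built from complex-linear operations, products and the holomorphic function $Q$. Hence, for fixed $(\zeta,t)$, the function

$$\lambda\mapsto d^{3/4}\,(Tg^\lambda)^{(k+1)}(\zeta,t)$$

is holomorphic in that neighbourhood of $[0,1]$, and it is bounded there by $C\tau^{1/4}\varepsilon$. By Cauchy's estimate, its derivative on $[0,1]$ is at most $C\tau^{1/4}\|g-\tilde g\|$. Integrate over $[0,1]$ and take the supremum over $(\zeta,t)$. ∎

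## 5. Proof of the Theorem

**The final datum.** Put $\nu=k+\frac12$. For $a>0$, let

$$G(\zeta)=\Big(ia\big[(1-e^{-i\zeta})^{\nu}-1\big],\ 0\Big),$$

with the principal branch. This function is holomorphic off the vertical slits $2\pi\mathbb Z+i[0,\infty)$ and tends to $0$ as $y\to-\infty$. For $y<1$ it satisfies

$$|G^{(k+1)}(\zeta)|\le Ca\,e^y\,|1-e^{-i\zeta}|^{-1/2}.$$

If $\zeta\in\Pi_t$, then (4) gives

$$0<d(\zeta,t)\le2\mu\langle x\rangle-\operatorname{Im}\zeta_\tau\le2\operatorname{dist}(\zeta_\tau,2\pi\mathbb Z).$$

So $\zeta_\tau$ avoids the slits and $\operatorname{Im}\zeta_\tau<1$. The last two displays show that $g_0\in X$ and $\|g_0\|\le Ca$.

**Existence and property C.** Take $\tau$ so small that $C\tau^{1/4}\le\frac12$ in Lemma 4. Then take $a>0$ so small that $\|g_0\|\le\varepsilon/2$. The map $g\mapsto g_0+Tg$ is now a contraction of the ball $\|g\|\le\varepsilon$ into itself. Let $g$ be its fixed point. Differentiating (10) along characteristics gives $g_t-i\kappa tg'=S$. Thus $z=Z+f$ solves the Muskat equation for $t\in J$.

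To see that $z$ is real on $\mathbb R$, note that $g_0$ has purely imaginary Fourier coefficients. If an element of the ball has this property, then the corresponding $f$ and $R$ are real and odd on $\mathbb R$. So its image under $T$ has the property as well. By iteration, the fixed point has it, and $z$ is real.

Since $\Omega_t$ is a neighbourhood of $\mathbb R$, property C holds with $t_0=-\tau/4$ and $t_2=\tau$.

**The final time.** By (10), $g(\cdot,t)\to G$ locally uniformly in $\{y<0\}$ as $t\uparrow\tau$. So the Fourier coefficients of $f(\cdot,t)$ converge to those of

$$f(x,\tau):=G(x)-G(-x).$$

By (3) and (7), $|f^{(k+1)}(x,t)|\le C\varepsilon\langle x\rangle^{-3/4}$ on $\mathbb R$. Hence $f(\cdot,t)$ is bounded in $C^{k,1/4}$. By the Arzelà–Ascoli theorem, $f$ is continuous on $[t_0,\tau]$ with values in $C^k$.

For real arguments we have $(s,\Delta z)\in E$ and $F_z=O(|s|^{-3/4})$, uniformly up to $t=\tau$. By dominated convergence, $N(z)$ is continuous on $\mathbb R\times[t_0,\tau]$. Therefore the equation also holds at $t=\tau$.

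The function

$$\frac{\cosh(sp_2)-\cos(sp_1)}{s^2}=2\prod_\pm\frac{\sin(sq_\pm/2)}{s}$$

is continuous and has no zeros on the compact set $E$. Taking $p=\Delta z$ gives the uniform chord-arc condition

$$\cosh\big(z_2(x)-z_2(\omega)\big)-\cos\big(z_1(x)-z_1(\omega)\big)\ge c\,\langle x-\omega\rangle^2 .$$

In particular, each $z(\cdot,t)$ is a regular embedded curve.

**Properties A and B.** By (7),

$$\partial_xz_1(x,t)=1-\cos x+t\,v_1'(x)+O(\tau^{5/4}).$$

By Lemma 1, $v_1'\le-c$ on a fixed neighbourhood of $2\pi\mathbb Z$. At $t_0=-\tau/4$, the right side is at least $c\tau/4-C\tau^{5/4}$ on that neighbourhood, and at least $c-C\tau$ elsewhere. Both are positive for small $\tau$. This proves A.

Let $t_1=\tau/2$. For $t\in[t_1,\tau]$ and small $\tau$, the same formula gives $\partial_xz_1(0,t)<0$. Since $z_1(x+2\pi,t)=z_1(x,t)+2\pi$, the function $z_1(\cdot,t)$ is not injective. The curve is embedded, so some vertical line meets it twice. This proves B.

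**Property D.** For $0<x<2\pi$,

$$z(x,\tau)=z^*(x)+\tau v(x)-\Big(2a\big(2\sin\tfrac x2\big)^{\nu}\sin\tfrac{\nu(\pi-x)}2,\ 0\Big).$$

This curve is analytic away from $2\pi\mathbb Z$, and we have seen that it is $C^k$. Since $\sin(\nu\pi/2)\ne0$, the derivative $\partial_x^{k+1}z_1(x,\tau)$ is asymptotic to a nonzero multiple of $x^{-1/2}$ as $x\downarrow0$.

On the other hand, $z_2(\cdot,\tau)$ is analytic, and $\partial_xz_2(0,\tau)=\phi'(0)+O(\tau)>0$. Suppose the interface had a regular $C^{k+1}$ parametrization near $z(0,\tau)$. Its tangent there is not horizontal, so it would locally be a graph $x_1=\psi(x_2)$ with $\psi\in C^{k+1}$. Then $z_1=\psi\circ z_2$ would be $C^{k+1}$ near $0$, a contradiction. This proves D and completes the proof. ∎

For $k=1$, the formula for $z(x,\tau)$ shows that the curvature of the final interface has magnitude comparable to $|x|^{-1/2}$ near the singular point.
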